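\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Men}{\mathrm{Men}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pla}{\forall}
\newcommand{\ple}{\exists}

\title[Bounded memory in the Menger game]{Strategies with bounded memory in the Menger game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that there is a space of weight $\aleph_1$ on which the second player has a winning strategy in the Menger game but no winning $k$-Markov strategy, for any $k$. This answers a question of Clontz. On a larger space she cannot win even if she may keep a bounded number of earlier moves of her own choosing, together with a prescribed infinite number of internal states. Under GCH the weight of this space is the least possible.
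\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a topological space. We say that $X$ has the {\em Menger property} if for every sequence $(\U_n)_n$ of open covers of $X$ there are finite sets $\F_n\subseteq\U_n$ such that $\bigcup_n\F_n$ covers $X$. If the covers are revealed one at a time, and $\F_n$ has to be chosen before $\U_{n+1}$ is known, we obtain the following game.

\begin{definition}[$\Men(X)$]
The Menger game on $X$ is played by $\pla$ and $\ple$ and has $\omega$ rounds.
$$\begin{array}{c|cccccccc}
\pla & \U_0 & & \U_1 & & \ldots & \U_n & & \ldots\\
\hline
\ple & & \F_0 & & \F_1 & \ldots & & \F_n & \ldots
\end{array}$$
In round $n$ player $\pla$ chooses an open cover $\U_n$ of $X$ and $\ple$ replies with a finite set $\F_n\subseteq\U_n$. She wins if $\bigcup_n\F_n$ covers $X$. The Rothberger game is the variant in which each $\F_n$ must be a singleton.
\end{definition}

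If $X$ is the union of compact sets $K_n$, then $\ple$ wins by covering $K_n$ in round $n$. Telg\'arsky~\cite{Te84} proved that a metrizable space on which $\ple$ has a winning strategy must be $\sigma$-compact; see also Scheepers~\cite{Sch}. For metrizable spaces, therefore, $\ple$ never needs to remember earlier moves. To measure what she needs in general, call a strategy {\em $k$-Markov}, for $k\geq 1$, if its reply depends only on the number of the round and on the last $k$ moves of $\pla$, the current one included.

The standard examples are the one-point Lindel\"ofications of discrete spaces. For an uncountable cardinal $\kappa$ let $L(\kappa)=\kappa\cup\{\infty\}$, where the points of $\kappa$ are isolated and the neighborhoods of $\infty$ are the co-countable sets containing it. This space is not $\sigma$-compact, yet $\ple$ has a winning strategy on it. The following results are due to Clontz~\cite{Cl}.

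\begin{theorem}\label{known}
Let $X$ be a topological space.
\begin{enumerate}
\item If $X$ is regular, then $\ple$ has a winning $1$-Markov strategy in $\Men(X)$ if and only if $X$ is $\sigma$-compact.
\item If $X$ is second countable and $\ple$ has a winning strategy in $\Men(X)$, then she has a winning $1$-Markov strategy.
\item If $\ple$ has a winning $k$-Markov strategy in $\Men(X)$ for some $k$, then she has a winning $2$-Markov strategy.
\item $\ple$ has a winning $2$-Markov strategy in $\Men(L(\omega_1))$.
\end{enumerate}
\end{theorem}

This led Clontz to the following problem.

\begin{question}\label{mainq}
If $\ple$ has a winning strategy in $\Men(X)$, does she have a winning $2$-Markov strategy?
\end{question}

The spaces $L(\kappa)$ are the obvious candidates for a counterexample. However, Clontz and Dow~\cite{CD} showed that $\ple$ has a winning $2$-Markov strategy on $L(\kappa)$ whenever $\kappa$ carries a cofinal Kurepa family, and in particular for all $\kappa<\aleph_\omega$. Their strategies come from coherent families of finite-to-one functions, which had been studied by Koszmider~\cite{Ko}. There are also positive results for the Banach-Mazur game. In that game a winning strategy of the second player can always be replaced by one which uses only the last move of each player~\cite{GT}. Under ${\rm GCH}+\square$, on $T_3$ spaces, it can be replaced by one which uses only the last two moves of the opponent~\cite{BDMY}.

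We show that Question~\ref{mainq} has a negative answer in ZFC.

\begin{theorem}\label{main}
Let $X=L(\omega_1)\times L(\omega_1)$. Then $\ple$ has a winning strategy in the Rothberger game on $X$, and hence in $\Men(X)$, but she has no winning $k$-Markov strategy in $\Men(X)$, for any $k$.
\end{theorem}

This space has weight $\aleph_1$, which is optimal by Theorem~\ref{known}(2). By Theorem~\ref{known}(4), it also shows that the existence of a winning $2$-Markov strategy does not pass from a space to its square.

A $k$-Markov strategy has no say in what it forgets. One may hope that a bounded memory is enough once $\ple$ is allowed to decide which covers to keep and to take notes on the others. The next definition makes this precise.

\begin{definition}\label{memory}
Let $k<\omega$ and let $\theta$ be an infinite cardinal. A $(k,\theta)$-strategy for $\ple$ in $\Men(X)$ consists of an initial state $s_0<\theta$ and a function $\tau$. The arguments of $\tau$ are a state $s<\theta$ and a sequence $(\W_0,\ldots,\W_l)$ of open covers of $X$, with $l\leq k$. Its value is a triple $(\F,s',I)$, where $\F$ is a finite subset of $\W_l$, $s'<\theta$, and $I$ is a subset of $\{0,\ldots,l\}$ of size at most $k$.

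Player $\ple$ starts in state $s_0$ with no covers stored. Suppose she is in state $s$, has stored $\W_0,\ldots,\W_{l-1}$, and $\pla$ plays $\W_l$. Then she replies with $\F$, passes to state $s'$, and stores only the covers $\W_i$, for $i\in I$.
\end{definition}

Every $(k+1)$-Markov strategy is a $(k,\aleph_0)$-strategy whose state is the number of the round. For spaces of small weight the added freedom is indeed enough. In particular, $\ple$ has a winning $(1,\aleph_0)$-strategy on the space of Theorem~\ref{main}.

\begin{theorem}\label{positive}
Suppose $X$ has weight at most $\theta^{+k}$ and $\ple$ has a winning strategy in $\Men(X)$. Then she has a winning $(k,\theta)$-strategy.
\end{theorem}

Without a bound on the weight, no memory of this kind suffices.

\begin{theorem}\label{negative}
For every infinite cardinal $\theta$ there is a zero-dimensional Hausdorff space $X$ of weight at most $\beth_\omega(\theta)$ such that $\ple$ has a winning strategy in the Rothberger game on $X$, but no winning $(k,\theta)$-strategy in $\Men(X)$, for any $k$. Moreover, $\pla$ can defeat every $(k,\theta)$-strategy by playing countable partitions of $X$ into clopen sets.
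\end{theorem}

Under GCH we have $\beth_\omega(\theta)=\theta^{+\omega}$, so Theorem~\ref{positive} shows that the weight cannot be lowered. Note also that a finite subset of a given countable cover is coded by an integer. Theorem~\ref{negative} therefore rules out strategies which use the number of the round and the last $k$ moves of {\em both} players, in contrast with the result of~\cite{GT}.

Section 2 contains the combinatorial lemmas, the central one being a polarized partition relation for families of $\omega$-sequences. The three theorems are proved in \S3, and \S4 lists some problems which we leave open. Regular spaces are assumed to be $T_1$.

\section{Unbounded families of sequences}

We first isolate what $\pla$ needs in order to hide a point. On $L(\kappa)$, an injective sequence $a:\omega\to\kappa$ gives a cover consisting of the singletons $\{a(n)\}$ and the complement of their union. A finite reply to this cover misses $a(n)$ for all large $n$. So $\pla$ would like to have many such sequences which $\ple$ treats alike, and in which one fixed point occurs arbitrarily late.

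\begin{definition}
Let $\Inj(\kappa)$ be the set of injective functions from $\omega$ to $\kappa$. A family $A\subseteq\Inj(\kappa)$ is {\em unbounded at} $\xi<\kappa$ if for every $N<\omega$ there are $a\in A$ and $n\geq N$ such that $a(n)=\xi$. We say that $A$ is {\em unbounded} if it is unbounded at some $\xi$.
\end{definition}

\begin{lemma}\label{one}
Suppose $\mu$ is infinite, $\kappa>2^\mu$ and $\Inj(\kappa)=\bigcup_{j<\mu}A_j$. Then some $A_j$ is unbounded.
\end{lemma}

\begin{proof}
Suppose not. Then for every $j<\mu$ there is $h_j:\kappa\to\omega$ such that
$$
n<h_j(a(n)),\quad\mbox{for all }a\in A_j\mbox{ and }n<\omega.
$$
The map $\xi\mapsto\langle h_j(\xi):j<\mu\rangle$ takes at most $2^\mu$ values, so it is constant on the range of some $a\in\Inj(\kappa)$. Fix $j$ such that $a\in A_j$ and let $N$ be the value of $h_j$ on the range of $a$. Then $N<h_j(a(N))=N$, a contradiction.
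\end{proof}

We pass to products by the usual argument for polarized partition relations between cardinals which are far apart, see~\cite{ER}.

\begin{lemma}\label{polarized}
Let $\mu$ be an infinite cardinal. There are uncountable cardinals $\kappa_i<\beth_\omega(\mu)$, for $i<\omega$, with the following property. For every $m<\omega$ and every function $c$ on $\prod_{i<m}\Inj(\kappa_i)$ with at most $\mu$ values, there are unbounded families $A_i\subseteq\Inj(\kappa_i)$, for $i<m$, such that $c$ is constant on $\prod_{i<m}A_i$.
\end{lemma}

\begin{proof}
Given $\kappa_i$ for $i<m$, let
$$
Q_m=\prod_{i<m}\Inj(\kappa_i),\qquad \nu_m=\mu^{|Q_m|},\qquad \kappa_m=(2^{\nu_m})^+.
$$
Here $Q_0$ is a singleton. All these cardinals are below the strong limit cardinal $\beth_\omega(\mu)$.

We verify the property by induction on $m$, the case $m=0$ being trivial. Let $c$ be defined on $Q_m\times\Inj(\kappa_m)$. As $b$ ranges over $\Inj(\kappa_m)$, there are at most $\nu_m$ possibilities for the function $c(\cdot,b)$. By Lemma~\ref{one} there are an unbounded family $A_m$ and a function $c'$ on $Q_m$ such that $c(\cdot,b)=c'$, for all $b\in A_m$. The induction hypothesis applied to $c'$ gives the remaining $A_i$.
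\end{proof}

For Theorem~\ref{positive} we need a form of the classical characterization of the alephs by Kuratowski~\cite{Ku}. Fix an infinite cardinal $\theta$ and $k<\omega$. For $\theta\leq\beta<\theta^{+k}$ fix a bijection $f_\beta:\beta+1\to|\beta|$. Given $w\subseteq\theta^{+k}$, let $\cl(w)$ be the least set containing $w\cup\theta$ which is closed under the partial operations
$$
(\beta,\alpha)\mapsto f_\beta(\alpha)\qquad\mbox{and}\qquad(\beta,\gamma)\mapsto f_\beta^{-1}(\gamma).
$$
If $w$ is countable then $|\cl(w)|=\theta$. Every finite subset of $\cl(w)$ is contained in the closure of a finite subset of $w$.

\begin{lemma}\label{kuratowski}
Every finite $w\subseteq\theta^{+k}$ has a subset $w_0$ of size at most $k$ such that $\cl(w_0)=\cl(w)$.
\end{lemma}

\begin{proof}
We show by induction on $j\leq k$ that every finite $w\subseteq\theta^{+j}$ has a subset $w_0$ of size at most $j$ with $w\subseteq\cl(w_0)$. For $j=0$ take $w_0=\emptyset$. Now let $w\subseteq\theta^{+(j+1)}$. We may assume that $w\not\subseteq\theta^{+j}$, so that $\beta=\max w$ has cardinality $\theta^{+j}$. By the induction hypothesis there is $v\subseteq f_\beta[w]$ of size at most $j$ such that $f_\beta[w]\subseteq\cl(v)$. Let $w_0=\{\beta\}\cup f_\beta^{-1}[v]$. Then $\cl(w_0)$ contains $v$, hence $f_\beta[w]$, and hence $w$.
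\end{proof}

\section{The main theorems}

We begin with the winning strategies. The next lemma is a special case of known results on Lindel\"of scattered spaces and the point-open game, see \cite{Te75} and~\cite{Ga}. We include the short proof.

\begin{lemma}\label{strategy}
Let $X=\prod_{i<m}L(\kappa_i)$, where $1\leq m<\omega$. Then $\ple$ has a winning strategy in the Rothberger game on $X$.
\end{lemma}

\begin{proof}
For a countable set of ordinals $A$, let $r_A:X\to X$ be the map which replaces every coordinate not in $A$ by $\infty$. Its range $Z_A$ is countable, and its fibers form a partition $\Pcal_A$ of $X$ into open sets. If $A\subseteq A'$ then $\Pcal_{A'}$ refines $\Pcal_A$.

Every open cover $\U$ is refined by some $\Pcal_A$. Indeed, for each $z\in X$ there are $U_z\in\U$ and a countable set of ordinals $B_z$ such that $r_A^{-1}\{z\}\subseteq U_z$ whenever $B_z\subseteq A$ and $z\in Z_A$. Closing off in $\omega$ steps, we find a countable $A$ such that $B_z\subseteq A$ for all $z\in Z_A$. Then $\Pcal_A$ refines $\U$.

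Fix a map $n\mapsto(i_n,j_n)$ which takes every value in $\omega\times\omega$ infinitely often and satisfies $i_n\leq n$. In round $n$ player $\ple$ chooses a countable set $A_n$, containing the sets chosen earlier, such that $\Pcal_{A_n}$ refines $\U_n$. She also fixes an enumeration $\{z^n_j:j<\omega\}$ of $Z_{A_n}$. She then selects a member of $\U_n$ which contains $r_{A_n}^{-1}\{z^{i_n}_{j_n}\}$.

Let $x\in X$. The sequence $(r_{A_n}(x))_n$ is eventually constant, say with value $z^i_j$. Then $x$ is covered in every sufficiently late round $n$ such that $(i_n,j_n)=(i,j)$.
\end{proof}

We turn to Theorem~\ref{main}. Call a family $D$ of open covers of a space {\em cofinal} if every open cover has a refinement in $D$. If $X$ is Lindel\"of, then the family $\Cov(X)$ of all countable open covers of $X$ is cofinal. The following observation goes back to \cite{Te84} and~\cite{Sch}.

\begin{lemma}\label{escape}
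Suppose $X$ is regular and not $\sigma$-compact. For each $m<\omega$ let $D_m$ be a cofinal family of open covers of $X$, and let $h_m(\U)$ be a finite subset of $\U$, for $\U\in D_m$. Then there are $x\in X$ and $\U_m\in D_m$ such that $x\notin\bigcup h_m(\U_m)$, for all $m$.
\end{lemma}

\begin{proof}
Consider the closed sets
$$
K_m=\bigcap_{\U\in D_m}\overline{\textstyle\bigcup h_m(\U)}.
$$
Given an open cover $\W$ of $X$, by regularity there is $\U\in D_m$ such that the closure of each member of $\U$ lies in a member of $\W$. So finitely many members of $\W$ cover $K_m$. It follows that $K_m$ is compact. Choose $x\notin\bigcup_mK_m$, and let $\U_m$ witness that $x\notin K_m$.
\end{proof}

Recall that a {\em $P$-space} is a space in which countable intersections of open sets are open.

\begin{lemma}\label{cofinal}
Suppose $X$ is a Lindel\"of $P$-space and $\Cov(X)=\bigcup_{j<\omega}D_j$. Then some $D_j$ is cofinal.
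\end{lemma}

\begin{proof}
Otherwise, for each $j$ fix an open cover $\W_j$ with no refinement in $D_j$. For $x\in X$ choose $W_{j,x}\in\W_j$ containing $x$. The sets $\bigcap_jW_{j,x}$, for $x\in X$, form an open cover. A countable subcover of it refines every $\W_j$, so it belongs to no $D_j$, a contradiction.
\end{proof}

In the next lemma $\pla$ alternates between the two factors of a product. Player $\ple$ always sees a cover of each factor, so neither sequence of covers can simply be chosen after the other. Lemma~\ref{cofinal} removes this circularity: it fixes her replies on the second factor in advance, while leaving $\pla$ a cofinal set of choices on the first.

\begin{lemma}\label{product}
Suppose $X$ and $Y$ are regular Lindel\"of spaces, neither of them is $\sigma$-compact, and $X$ is a $P$-space. Then $\ple$ has no winning $k$-Markov strategy in $\Men(X\times Y)$, for any $k$.
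\end{lemma}

\begin{proof}
Let $\tau$ be a $k$-Markov strategy. Divide the rounds into consecutive blocks of length $k$, numbered from $0$. Given $\U_m\in\Cov(X)$ and $\V_m\in\Cov(Y)$, for $m<\omega$, consider the play in which $\ple$ follows $\tau$ and $\pla$ plays
$$
\{U\times Y:U\in\U_m\}\quad\mbox{in every round of block }2m,
$$
$$
\{X\times V:V\in\V_m\}\quad\mbox{in every round of block }2m+1.
$$
At any round, the last $k$ moves of $\pla$ belong to the current block or to the preceding one. Hence there are functions $G_m$ and $H_m$, depending only on $\tau$, with the following properties.
\begin{enumerate}
\item $G_m(\U_m,\V_m)$ is a finite subset of $\V_m$, and in block $2m+1$ player $\ple$ selects exactly the sets $X\times V$ with $V\in G_m(\U_m,\V_m)$.
\item $H_m(\V_{m-1},\U_m)$ is a finite subset of $\U_m$, and in block $2m$ she selects exactly the sets $U\times Y$ with $U\in H_m(\V_{m-1},\U_m)$.
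\end{enumerate}
Here $\V_{-1}=\{Y\}$ is a dummy argument.

Fix $m<\omega$ and $\V\in\Cov(Y)$. Since $\V$ has only countably many finite subsets, Lemma~\ref{cofinal} gives a finite set $g_m(\V)\subseteq\V$ such that
$$
D_m(\V)=\{\U\in\Cov(X):G_m(\U,\V)=g_m(\V)\}
$$
is cofinal.

We apply Lemma~\ref{escape} twice. First, we apply it to $Y$, the family $\Cov(Y)$ and the functions $g_m$. This gives $y\in Y$ and covers $\V_m\in\Cov(Y)$ such that
$$
y\notin\textstyle\bigcup g_m(\V_m),\quad\mbox{for all }m.
$$
With the $\V_m$ now fixed, we apply it to $X$, the families $D_m(\V_m)$ and the functions $H_m(\V_{m-1},\cdot)$. This gives $x\in X$ and covers $\U_m\in D_m(\V_m)$ such that
$$
x\notin\textstyle\bigcup H_m(\V_{m-1},\U_m),\quad\mbox{for all }m.
$$
Consider the play determined by these covers. By (2), the point $(x,y)$ is not covered in any even block. Since $G_m(\U_m,\V_m)=g_m(\V_m)$, by (1) it is not covered in any odd block either. So $\tau$ is not winning.
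\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The space $L(\omega_1)$ is a regular Lindel\"of $P$-space. Its compact subsets are finite, so it is not $\sigma$-compact. The theorem follows from Lemmas~\ref{strategy} and~\ref{product}.
\end{proof}

Against a $(k,\theta)$-strategy $\pla$ will use $k+1$ factors, so that there is always one on which $\ple$ has no cover stored. Lemma~\ref{polarized} takes over the role of Lemma~\ref{cofinal}.

\begin{proof}[Proof of Theorem~\ref{negative}]
Let $(\kappa_i)_i$ be given by Lemma~\ref{polarized} for $\mu=2^\theta$. Let
$$
X_k=\prod_{i\leq k}L(\kappa_i)
$$
and let $X$ be the topological sum of the $X_k$, for $k<\omega$. Then $X$ is zero-dimensional and Hausdorff. The weight of $L(\kappa_i)$ is at most $2^{\kappa_i}$, which is less than $\beth_\omega(\mu)=\beth_\omega(\theta)$. So $X$ has weight at most $\beth_\omega(\theta)$. Player $\ple$ wins the Rothberger game on $X$ by reserving infinitely many rounds for each $X_k$ and using Lemma~\ref{strategy} in those rounds.

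Fix $k$ and a $(k,\theta)$-strategy with function $\tau$. For $i\leq k$, $a\in\Inj(\kappa_i)$ and $n<\omega$ let
$$
U_n(i,a)=\{x\in X_k:x(i)=a(n)\}.
$$
Let $\U(i,a)$ consist of the sets $U_n(i,a)$, for $n<\omega$, and of the complement of their union in $X$. This is a countable partition of $X$ into clopen sets.

To each $\vec a=(a_0,\ldots,a_k)\in\prod_{i\leq k}\Inj(\kappa_i)$ we assign a function $c(\vec a)$ which records how $\tau$ treats the corresponding covers. Its arguments are a state $s<\theta$ and a nonempty sequence $(i_0,\ldots,i_l)$ of distinct elements of $\{0,\ldots,k\}$. If
$$
\tau\big(s,(\U(i_0,a_{i_0}),\ldots,\U(i_l,a_{i_l}))\big)=(\F,s',I),
$$
then we let
$$
c(\vec a)\big(s,(i_0,\ldots,i_l)\big)=\{n<\omega:U_n(i_l,a_{i_l})\in\F\}.
$$
Thus $c(\vec a)$ maps a fixed set of size $\theta$ into $[\omega]^{<\omega}$, and so $c$ has at most $2^\theta$ values. By Lemma~\ref{polarized} there are unbounded families $A_i\subseteq\Inj(\kappa_i)$, for $i\leq k$, such that $c$ has a constant value $t$ on $\prod_{i\leq k}A_i$. Choose $\xi_i$ such that $A_i$ is unbounded at $\xi_i$, and let $x=(\xi_0,\ldots,\xi_k)\in X_k$.

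We describe a play against $\tau$ in which $x$ is never covered. Player $\pla$ maintains the following condition. At the start of each round the covers stored by $\ple$ are of the form
$$
\U(i_0,a_{i_0}),\ldots,\U(i_{l-1},a_{i_{l-1}}),
$$
where the $i_j$ are distinct and $a_{i_j}\in A_{i_j}$. This holds initially, since nothing is stored.

Suppose it holds at the start of some round, and let $s$ be the current state. Since $l\leq k$, there is $i_l\leq k$ different from $i_0,\ldots,i_{l-1}$. The set $e=t(s,(i_0,\ldots,i_l))$ is finite, so there are $a_{i_l}\in A_{i_l}$ and $n\notin e$ such that $a_{i_l}(n)=\xi_{i_l}$. Player $\pla$ plays $\U(i_l,a_{i_l})$. Whichever covers $\ple$ decides to keep, the condition will hold in the next round.

Complete $a_{i_0},\ldots,a_{i_l}$ arbitrarily to a tuple $\vec a\in\prod_{i\leq k}A_i$. Since $c(\vec a)=t$ and $n\notin e$, the reply of $\ple$ does not include $U_n(i_l,a_{i_l})$. This is the only member of $\U(i_l,a_{i_l})$ which contains $x$. Therefore $x$ is covered in no round, and $\ple$ loses.
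\end{proof}

It remains to prove Theorem~\ref{positive}. The first step is to replace the history of the play by a finite sequence of finite sets of basic open sets. This device is used in \cite{Sch} and~\cite{Cl} for second countable spaces. We then use Lemma~\ref{kuratowski} to store that sequence.

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\{B_\alpha:\alpha<\theta^{+k}\}$ be a base of $X$, listed possibly with repetitions. Let $\sigma$ be a winning strategy for $\ple$, viewed as a function of the moves of $\pla$. Since $\sigma$ wins against constant sequences of covers, $X$ is Lindel\"of. So for each open cover $\U$ we can fix a countable set $N(\U)\subseteq\theta^{+k}$ such that $\{B_\alpha:\alpha\in N(\U)\}$ is a cover refining $\U$.

By recursion we define a tree $T$ of finite sequences of finite subsets of $\theta^{+k}$ and, for each $t\in T$, a sequence $p_t$ of open covers of the same length as $t$. The empty sequence is in $T$. If $t\in T$, we put $t^\frown e$ in $T$ if there is an open cover $\W$ such that
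$$
\sigma({p_t}^\frown\W)=\{B_\alpha:\alpha\in e\}.
$$
In that case we choose one such $\W$ and let $p_{t^\frown e}={p_t}^\frown\W$. The tree $T$ has the following two properties.
\begin{enumerate}
\item If $(e_n)_n$ is an infinite branch of $T$, then $\{B_\alpha:\alpha\in\bigcup_ne_n\}$ covers $X$.
\item For every $t\in T$ and every open cover $\U$ there is a finite set $e(t,\U)\subseteq N(\U)$ such that $t^\frown e(t,\U)\in T$.
\end{enumerate}
For (1), note that the sequences $p_t$ along the branch form a single play against $\sigma$. For (2), apply $\sigma$ to $p_t$ followed by $\{B_\alpha:\alpha\in N(\U)\}$.

Given a possibly empty finite sequence $\vec\W$ of open covers, let $N(\vec\W)$ be the union of the sets $N(\W)$ over its terms $\W$. The set $\cl(N(\vec\W))$ has size $\theta$. So we can fix a bijection $\pi_{\vec\W}$ from $\theta$ onto the set of finite sequences of finite subsets of $\cl(N(\vec\W))$. When $\ple$ is in state $s$ and has stored $\vec\W$, we say that she {\em remembers} $\pi_{\vec\W}(s)$. Her initial state is the one in which, with nothing stored, she remembers the empty sequence.

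Suppose she has stored $\vec\W$, remembers $t\in T$, and $\pla$ plays $\U$. Let $e=e(t,\U)$. For each $\alpha\in e$ she selects a member of $\U$ containing $B_\alpha$. The finitely many ordinals occurring in $t^\frown e$ lie in $\cl(w)$, for some finite $w\subseteq N(\vec\W^\frown\U)$. By Lemma~\ref{kuratowski} we may take $w$ of size at most $k$. Then there is a subsequence $\vec\W'$ of $\vec\W^\frown\U$, of length at most $k$, such that $w\subseteq N(\vec\W')$. She stores $\vec\W'$ and passes to the state $\pi_{\vec\W'}^{-1}(t^\frown e)$.

All these choices can be made as functions of her state, $\vec\W$ and $\U$. They define a $(k,\theta)$-strategy, whose values on the remaining arguments are irrelevant. In any play according to it, the sequences which she remembers form an infinite branch of $T$. By (1), the sets which she selects cover $X$.
\end{proof}

\section{Open questions}

The assumption that $X$ is a $P$-space enters the proof of Lemma~\ref{product} only through Lemma~\ref{cofinal}. We do not know if it is needed.

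\begin{question}
Suppose $X$ is regular and $\ple$ has a winning $2$-Markov strategy in $\Men(X\times X)$. Must $X$ be $\sigma$-compact?
\end{question}

For a fixed $k$, or in the absence of GCH, there is a gap between Theorems~\ref{positive} and~\ref{negative}.

\begin{question}
Is there in {\rm ZFC}, for every $k\geq1$, a space of weight $\aleph_{k+1}$ on which $\ple$ has a winning strategy in the Menger game but no winning $(k,\aleph_0)$-strategy?
\end{question}

In the plays constructed above the covers do not refine one another.

\begin{question}
Suppose $\pla$ is required to play $\U_{n+1}$ refining $\U_n$, for all $n$. Is there in {\rm ZFC} a space on which $\ple$ has a winning strategy in this game but no winning $2$-Markov strategy?
\end{question}

\end{document}
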